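# Exact Power–Efficiency Limits and Optimal Driving of Collisional Brownian Engines

Claude

*Autonomous unpublished manuscript*

## Abstract

Collisional Brownian engines store work during one stroke and return part of it during the next. A strategy made of linear force ramps and delta kicks has been proposed as the upper limit of their performance. We show that no upper limit exists until the force is restricted, and we solve the restricted problem exactly. For a harmonic trap and a root-mean-square force at most $F_0$, we obtain the global maximum of the power at every efficiency, for arbitrary mass, friction, stiffness and stroke durations. The optimal force is bounded and has no kicks. When the durations are also optimized, the power–efficiency front becomes $F_0^2\eta(1-\eta)/[\gamma(1+\eta)^2]$, where $\gamma$ is the friction coefficient. No static potential can exceed this front. A harmonic engine of quality factor $Q$ attains it at a finite period if and only if $\eta<Q/(1+Q)$. The kicked strategy delivers less than three quarters of this power, even when its kicks are not charged to the force budget. If the peak force is limited instead, the front is reduced by exactly $8/\pi^2$ in the weak-damping limit.

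## I. Introduction

Engines built from a single fluctuating particle make it possible to study energy conversion in a setting where work, heat and entropy production can all be measured [1–3]. A central question is how to drive them when the cycle must be completed in finite time. Minimum-work protocols generally contain jumps [4], and inertia adds delta-like kicks [5]. Such kicks were recently argued to be a general feature of fast, unconstrained inertial driving [6].

Collisional Brownian engines are a particularly simple class. The potential is static, and the particle is coupled in turn to two work sources. Most studies fix the shape of the force and tune its amplitudes or durations [7], and in the underdamped regime this approach reveals resonant enhancement of the power [8]. Forão [9] was the first to optimize the shape itself. The resulting strategy has equal strokes, constant velocity within each stroke and two velocity-reversing kicks, and it was proposed as a bound for all other drivings.

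Related work shows that the limits placed on the control are an essential part of such problems. Examples include heat engines in linear response [10], levitated particles with bounded stiffness [11], and minimum-work transitions with speed limits [12]. Exact protocols are also known for quadratic transition costs [13], and exact Pareto fronts for active transport and a quantum-dot engine [14]. To our knowledge, the collisional engine has not been solved under any limit on its force.

In this paper we give that solution. We first show that the unrestricted power is unbounded, even at fixed entropy production, so the strategy of Ref. [9] is not an upper limit. We then impose a force budget and find the global optimum for every choice of stroke durations. Finally, we optimize the durations and obtain a front that is independent of mass, stiffness and temperature. The inequality behind this front follows quickly from known entropic bounds on currents [15,16]. Our contributions are the finite-time solution, the sharpness of the front, and the exact condition for reaching it.

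Section II sets up the model, and Sec. III presents the optimal strategy. Section IV compares it with earlier drivings, Sec. V treats a limit on the peak force, and Sec. VI concludes. The proofs are in Appendices A–C.

## II. Thermodynamics of the Engine and the Force Budget

A particle with position $X$ and velocity $V=\dot X$ obeys

$$m\dot V=-\gamma V-U'(X)+F(t)+\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=2\gamma T\delta(t-t'), \tag{1}$$

with $k_B=1$. The force is a prescribed function of time with period $\tau=\tau_1+\tau_2$. Stroke 1, $0<t<\tau_1$, delivers work, and stroke 2, $\tau_1<t<\tau$, absorbs it. We work in the periodic steady state. For anharmonic $U$ we assume, as usual, that this state exists and has a regular density $\rho$ with finite energy and entropy.

Write $x=\langle X\rangle$ and $v=\langle V\rangle$. An overbar denotes the average over a period, and $\|f\|^2=\overline{f^2}$. The powers and the efficiency are

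$$P_{\rm out}=-\frac1\tau\int_0^{\tau_1}Fv\,dt,\qquad P_{\rm in}=\frac1\tau\int_{\tau_1}^{\tau}Fv\,dt,\qquad \eta=\frac{P_{\rm out}}{P_{\rm in}}. \tag{2}$$

Both powers are positive for a working engine.

The entropy production rate is $\sigma=(\gamma/T)\langle[V+(T/m)\partial_V\ln\rho]^2\rangle$ [1,16]. The quantity in square brackets has mean $v$, so $T\sigma\ge\gamma v^2$. Energy and entropy are periodic, and therefore

$$P_{\rm in}-P_{\rm out}=T\bar\sigma\ge\gamma\|v\|^2. \tag{3}$$

This is a special case of the bounds of Dechant and Sasa [16].

For the harmonic trap $U=kX^2/2$, the means satisfy

$$m\ddot x+\gamma\dot x+kx=F. \tag{4}$$

Each square-integrable periodic force has exactly one periodic response. Multiplying Eq. (4) by $v$ and averaging shows that Eq. (3) is then an equality. The quality factor of the trap is $Q=\sqrt{mk}/\gamma$.

Now add a constant $f$ to the force in both strokes. This shifts $x$ by $f/k$ and leaves $v$ and $\bar\sigma$ unchanged, while

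$$P_{\rm out}\to P_{\rm out}+\frac f\tau[x(0)-x(\tau_1)],\qquad P_{\rm in}\to P_{\rm in}+\frac f\tau[x(0)-x(\tau_1)]. \tag{5}$$

Any protocol with $x(0)\ne x(\tau_1)$, including that of Ref. [9], can thus be given arbitrarily large power and an efficiency arbitrarily close to one, with no extra dissipation. The constant-velocity path of Ref. [9] does minimize the dissipation of a stroke with given endpoints. However, the power is linear in the position of the whole cycle and has no maximum.

A meaningful optimum therefore requires a limit on the force. We impose

$$\|F\|\le F_0. \tag{6}$$

For a force proportional to a voltage or a current, this limits the mean-square signal sent to the actuator.

## III. Optimal Control Strategy

### A. Fixed stroke durations

Consider the harmonic trap, in units with $m=k=1$, so that $\gamma=1/Q$. For given $\tau_1$ and $\tau_2$, let $P^*(\eta)$ be the supremum of $P_{\rm out}$ over all forces satisfying Eq. (6) and $P_{\rm out}\ge\eta P_{\rm in}$.

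The solution uses two multipliers, $0\le\lambda<1$ for the efficiency and $\mu>0$ for the budget. They define two effective damping rates,

$$\alpha_1=\tfrac12\sqrt{\gamma^2+\gamma/\mu},\qquad \alpha_2=\tfrac12\sqrt{\gamma^2+\lambda\gamma/\mu}. \tag{7}$$

For each stroke, set $\Omega_i=\sqrt{1-\alpha_i^2}$ and

$$c_i=\cos\Omega_i\tau_i,\qquad s_i=\frac{\sin\Omega_i\tau_i}{\Omega_i},\qquad C_i=\cosh\alpha_i\tau_i,\qquad d_i^\pm=\sinh\alpha_i\tau_i\pm\alpha_is_i. \tag{8}$$

These quantities remain real for $\alpha_i\ge1$. Define the matrices

$$K_i=\frac1{d_i^+}\begin{pmatrix}C_i-c_i&-s_i\\-s_i&C_i+c_i\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \tilde K_2=RK_2R. \tag{9}$$

The equation $\det(K_1-z\tilde K_2)=0$ is the quadratic

$$d_1^+d_2^-\,z^2-2(C_1C_2-c_1c_2+s_1s_2)\,z+d_1^-d_2^+=0. \tag{10}$$

Its roots $z_\pm$ are positive. Let $\theta$ be the smaller of $|\ln z_+|$ and $|\ln z_-|$.

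**Result 1.** *For all $\gamma,\tau_1,\tau_2>0$ and $0\le\lambda<1$, the equation*

$$\left(\frac{1-\lambda}{4\mu}\right)^2=\alpha_1^2+\alpha_2^2+2\alpha_1\alpha_2\cosh\theta \tag{11}$$

*has exactly one positive root $\mu(\lambda)$. The maximum power, with no condition on the efficiency, is $F_0^2\mu(0)$. For every $0<\eta<1$, the supremum $P^*(\eta)$ is attained and equals*

$$P^*(\eta)=F_0^2\min_{0\le\lambda<\eta}\frac{\mu(\lambda)}{1-\lambda/\eta}. \tag{12}$$

The proof is in Appendix A, and it also gives the protocol. Take a minimizing $\lambda$, set $\mu=\mu(\lambda)$, and choose a root $z$ with $|\ln z|=\theta$. Define two-component vectors $e\neq0$ and $o$ by

$$K_1e=z\tilde K_2e,\qquad o=\frac{4\mu}{1-\lambda}(\alpha_1z+\alpha_2)\tilde K_2e. \tag{13}$$

The state $(x,v)$ equals $e+o$ at $t=0$ and $t=\tau$, and it equals $R(e-o)$ at $t=\tau_1$. During stroke $i$, the trajectory is the unique solution of

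$$\left(\frac{d^2}{dt^2}+1\right)^2x=4\alpha_i^2\,\ddot x \tag{14}$$

with these end values. The force is $F=\ddot x+\gamma\dot x+x$, scaled so that $\|F\|=F_0$. If Eq. (13) has two independent solutions, one takes a linear combination with efficiency $\eta$, or at least $\eta$ when $\lambda=0$.

Within each stroke the force is a combination of the four exponentials $e^{(\pm\alpha_i\pm i\Omega_i)t}$, with the usual modification at $\alpha_i=1$. It is therefore bounded. It may jump between strokes, but the velocity is continuous and there are no kicks.

### B. Free stroke durations and general potentials

We restore physical units and define

$$P_c(\eta)=\frac{F_0^2}{\gamma}\,\frac{\eta(1-\eta)}{(1+\eta)^2}. \tag{15}$$

**Result 2.** *Let $0<\eta<1$, and impose Eq. (6).*

*(i) For any potential and any stroke durations, an engine of efficiency $\eta$ has $P_{\rm out}\le P_c(\eta)$.*

*(ii) In a harmonic trap, equality is attained at some finite period if and only if*

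$$\eta<\frac{Q}{1+Q}. \tag{16}$$

*In that case it can be attained with $\tau_1/\tau_2=\eta$.*

*(iii) Suppose that $U'(X)-kX$ is bounded for some $k>0$. Then, for every $m$, $\gamma$ and $T$, there are protocols whose efficiency and power converge to $(\eta,P_c(\eta))$.*

The proof is in Appendix B. Part (iii) covers harmonic, multiwell and corrugated traps, so all of them share the same front. Its maximum is

$$P_{\max}=\frac{F_0^2}{8\gamma}\quad\text{at}\quad\eta=\frac13. \tag{17}$$

By Eq. (16), a harmonic engine reaches this maximum at a finite period exactly when $\gamma^2<4mk$, that is, when the undriven trap is underdamped. The output stroke can then be chosen to last one quarter of the cycle.

The protocols attaining equality in the harmonic trap are

$$F=\begin{cases}-a\,v(t),&\text{stroke 1},\\+a\,v(t),&\text{stroke 2},\end{cases}\qquad a=\gamma\,\frac{1+\eta}{1-\eta}. \tag{18}$$

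No feedback is involved, since $v(t)$ is the mean velocity and is computed in advance. In units $m=k=1$, the mean motion is a free oscillation that is damped in one stroke and amplified in the other:

$$\ddot x+2\alpha_1\dot x+x=0\ \ (\text{stroke 1}),\qquad \ddot x-2\alpha_2\dot x+x=0\ \ (\text{stroke 2}). \tag{19}$$

Here $\alpha_1=\gamma/(1-\eta)$ and $\alpha_2=\eta\alpha_1$. This motion closes into a cycle precisely when

$$c_1c_2-(1+\alpha_1\alpha_2)s_1s_2=\cosh(\alpha_1\tau_1-\alpha_2\tau_2). \tag{20}$$

Equation (20) is also the condition for $z=1$ to solve Eq. (10). The parameter $\theta$ in Result 1 thus measures the mismatch between the imposed durations and those that reach the front.

Condition (16) says that $\alpha_2<1$, so that the amplified motion still oscillates. Beyond this threshold, the protocols of part (iii) approach the front through increasingly rare and strong pulses. Result 1 then gives the limit that applies at any finite period.

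## IV. Comparison with Other Strategies

The strategy of Ref. [9] has $\tau_1=\tau_2=\tau/2$ and speed $|v_1|$ in both strokes. For $k\tau>4\gamma$, its power and efficiency are

$$P_{\rm kick}=\frac{v_1^2(k\tau-4\gamma)}8,\qquad \eta_{\rm kick}=\frac{k\tau-4\gamma}{k\tau+4\gamma}. \tag{21}$$

Each reversal needs an impulse $2m|v_1|$. By the Cauchy–Schwarz inequality, a pulse that delivers this impulse in a time $d$ has $\int F^2dt\ge4m^2v_1^2/d$. The ideal strategy therefore exceeds every finite budget. Any smoothed version has finite $\|F\|$ and is bounded by Result 1 at the same durations.

A gap remains even if the kicks are left out of the budget. The ramps alone have $\|F\|^2=v_1^2(\gamma^2+k^2\tau^2/12)$. Using this value for $F_0^2$ gives

$$\frac{P_c(\eta_{\rm kick})}{P_{\rm kick}}=\frac43+\frac{16\gamma^2}{k^2\tau^2}>\frac43. \tag{22}$$

The gain does not always require different durations. Keep $\tau_1=\tau_2=\tau/2$ and take the smooth motion $x=x_0[1+(8/\pi^2)\cos(2\pi t/\tau)]$. Equations (2) and (4) give the same efficiency $\eta_{\rm kick}$, and

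$$P_{\rm out}=\frac{16x_0^2(k\tau-4\gamma)}{\pi^2\tau^2},\qquad \|F\|^2=k^2x_0^2\left[1+\frac{32\delta^2}{\pi^4}+\frac{128\gamma^2}{\pi^2k^2\tau^2}\right],$$

where $\delta=1-4\pi^2m/(k\tau^2)$. Hence

$$\frac{P_c(\eta_{\rm kick})}{P_{\rm out}}=\frac{\pi^2}8+\frac{4\delta^2}{\pi^2}+\frac{16\gamma^2}{k^2\tau^2}. \tag{23}$$

This is smaller than Eq. (22) whenever $\delta^2<\pi^2/3-\pi^4/32\approx0.246$. The range includes the values $m=10^{-18}$ kg, $k=1$ pN/μm and $\tau=6$ μs used in Ref. [9], for which $\delta\approx-0.1$. There, the optimum of Result 1 beats the kicked strategy at the same durations, efficiency and budget, even with the kicks free of charge.

Finally, consider the common benchmark of constant forces $f_1$ and $f_2$ on equal strokes [7,8]. With $\ell=x(0)-x(\tau/2)$, the powers are $P_{\rm out}=f_1\ell/\tau$ and $P_{\rm in}=f_2\ell/\tau$. Also $\|v\|\ge2|\ell|/\tau$ and $\|F\|^2=f_2^2(1+\eta^2)/2$. Equation (3) then yields

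$$P_{\rm out}\le\frac{F_0^2}{2\gamma}\frac{\eta(1-\eta)}{1+\eta^2}\le\frac{\sqrt2-1}{4}\,\frac{F_0^2}{\gamma}. \tag{24}$$

These protocols stay below 83% of $P_{\max}$ in every potential, including at resonance.

## V. Impact of a Limited Peak Force

Some actuators are limited by $|F(t)|\le F_0$ at all times. This implies Eq. (6), so the upper bounds above still hold. For weak damping, the further loss can be found exactly.

**Result 3.** *In a harmonic trap with $|F|\le F_0$, every engine of efficiency $\eta\in(0,1)$ satisfies*

$$P_{\rm out}\le\frac8{\pi^2}P_c(\eta)+\frac{2F_0^2}{\sqrt{mk}}. \tag{25}$$

*Conversely, for each $\eta$ there is a protocol with $F=\pm F_0$ whose efficiency is $\eta+O(1/Q)$ and whose power is $(8/\pi^2)P_c(\eta)[1+O(1/Q)]$ as $Q\to\infty$.*

The proof is in Appendix C. The last term in Eq. (25) is of relative order $1/Q$. The maximum power is therefore asymptotic to $F_0^2/(\pi^2\gamma)$, and it is again reached at $\eta=1/3$.

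The protocol has period $2\pi/\omega$, with $\omega=\sqrt{k/m}$. Its output stroke is $|t|<t_0$, where $0<\omega t_0<\pi/2$ and

$$\sin\omega t_0=\frac{2\eta}{1+\eta}. \tag{26}$$

The force is $-F_0$ during this stroke and $F_0\,\mathrm{sgn}(\cos\omega t)$ during the rest of the cycle. A two-level actuator is thus asymptotically optimal.

## VI. Conclusions

The performance of a collisional Brownian engine is bounded only once its force is bounded. With a mean-square budget, we found the global optimum of the harmonic engine for all parameters and stroke durations. It follows from one scalar equation and a one-dimensional minimization, and it uses only finite forces. Optimizing the durations gives a single front, shared by a broad class of traps and exceeded by none. Inertia does not change this front, but it determines how much of it a harmonic engine can reach at a finite period.

Three problems remain open here: the exact peak-force front at finite $Q$, the fixed-period optimum in an anharmonic trap, and the effect of also constraining the power fluctuations.

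## Appendix A: Derivation of the Optimal Strategy

Set $m=k=1$. Admissible forces correspond one-to-one to periodic trajectories with continuous $x$ and $v$ and square-integrable $\ddot x$. Define

$$\mu_*(\lambda)=\sup_{F\ne0}\frac{P_{\rm out}-\lambda P_{\rm in}}{\|F\|^2}. \tag{A1}$$

Since $\gamma\|v\|^2=\overline{Fv}\le\|F\|\|v\|$, both powers are bounded in magnitude by $\|F\|^2/\gamma$. Thus $\mu_*$ is finite and Lipschitz in $\lambda$. It is positive for $\lambda<1$ by Eq. (5).

### 1. Separation into strokes

Let $u=\ddot x+x$ and $E=(x^2+v^2)/2$. Then $uv=\dot E$ and $F=u+\gamma v$, so

$$F^2=u^2+\gamma^2v^2+2\gamma\dot E,\qquad Fv=\dot E+\gamma v^2.$$

Integrating over the cycle gives

$$\Delta\equiv\frac\tau\mu\left(\mu\|F\|^2-P_{\rm out}+\lambda P_{\rm in}\right)=I_1+I_2-\frac{1-\lambda}{\mu}\,[E(0)-E(\tau_1)], \tag{A2}$$

where

$$I_i=\int_{\text{stroke }i}(u^2+4\alpha_i^2v^2)\,dt$$

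and the $\alpha_i$ are given by Eq. (7).

### 2. Minimum cost of one stroke

Drop the stroke index. Let the stroke last a time $t$ and take the state $(x,v)$ from $p$ to $q$. With $w=\ddot x+2\alpha\dot x+x$,

$$I=\int_0^tw^2\,dt'+2\alpha(|p|^2-|q|^2). \tag{A3}$$

The state is driven by $w$ through

$$A=\begin{pmatrix}0&1\\-1&-2\alpha\end{pmatrix},\qquad b=\begin{pmatrix}0\\1\end{pmatrix}.$$

Put $\Phi=e^{At}$. Since $A+A^{\mathsf T}=-4\alpha\,bb^{\mathsf T}$, the controllability Gramian is

$$W=\int_0^te^{At'}bb^{\mathsf T}e^{A^{\mathsf T}t'}dt'=\frac{1-\Phi\Phi^{\mathsf T}}{4\alpha}.$$

It is positive definite because $b$ and $Ab$ are independent. The minimum-energy control formula [17] states that

$$\min\int_0^t w^2dt'=(q-\Phi p)^{\mathsf T}W^{-1}(q-\Phi p),$$

with the unique minimizer $w(t')=b^{\mathsf T}e^{A^{\mathsf T}(t-t')}W^{-1}(q-\Phi p)$. This minimizer obeys $\ddot w-2\alpha\dot w+w=0$, which is Eq. (14). Conversely, Eq. (14) is the Euler–Lagrange equation of the strictly convex functional $I$, so it has only one solution with the given end values.

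Because $RAR=A^{\mathsf T}$, the matrix $G=R\Phi$ is symmetric and $\Phi\Phi^{\mathsf T}=RG^2R$. Positivity of $W$ places the eigenvalues of $G$ in $(-1,1)$. Write $p=e+o$ and $Rq=e-o$. Then

$$R(q-\Phi p)=(1-G)e-(1+G)o,\qquad |p|^2-|q|^2=4\,e\cdot o.$$

The mixed terms in Eq. (A3) cancel, leaving

$$\min I=4\alpha\left(e\cdot Ke+o\cdot K^{-1}o\right),\qquad K=(1-G)(1+G)^{-1}>0. \tag{A4}$$

In the notation of Eq. (8),

$$G=e^{-\alpha t}\begin{pmatrix}c+\alpha s&s\\s&-c+\alpha s\end{pmatrix},\qquad c^2+(1-\alpha^2)s^2=1.$$

The Cayley–Hamilton theorem gives

$$K=\frac{1+\operatorname{tr}G-\det G-2G}{1+\operatorname{tr}G+\det G},$$

which is Eq. (9). Its determinant is $d^-/d^+$, and expanding $\det(K_1-z\tilde K_2)$ gives Eq. (10).

### 3. Closing the cycle

Let stroke 1 run from $e+o$ to $R(e-o)$, so that $E(0)-E(\tau_1)=2e\cdot o$. Stroke 2 has the same endpoints in reverse order, and its vectors in Eq. (A4) are $Re$ and $-Ro$. With $\beta=(1-\lambda)/(4\mu)$, the minimum of $\Delta$ at fixed endpoints is

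$$\tfrac14\min\Delta=e\cdot(\alpha_1K_1+\alpha_2\tilde K_2)e+o\cdot(\alpha_1K_1^{-1}+\alpha_2\tilde K_2^{-1})o-2\beta\,e\cdot o. \tag{A5}$$

Both $K_1$ and $\tilde K_2$ are positive definite. There is therefore a real matrix $B$ with $B^{\mathsf T}\tilde K_2B=1$ and $B^{\mathsf T}K_1B=\operatorname{diag}(z_+,z_-)$, and $z_\pm>0$. Substituting $e=B\hat e$ and $o=\tilde K_2B\hat o$ turns Eq. (A5) into

$$\sum_{j=\pm}\left[(\alpha_1z_j+\alpha_2)\hat e_j^2+(\alpha_1/z_j+\alpha_2)\hat o_j^2-2\beta\,\hat e_j\hat o_j\right]. \tag{A6}$$

This form is nonnegative if and only if

$$\beta^2\le\min_j(\alpha_1z_j+\alpha_2)(\alpha_1/z_j+\alpha_2)=\alpha_1^2+\alpha_2^2+2\alpha_1\alpha_2\cosh\theta. \tag{A7}$$

It is positive definite if and only if the inequality is strict.

For $\mu<\mu_*$, some force has $\Delta<0$, so Eq. (A7) fails. For $\mu>\mu_*$, every nonzero force has $\Delta>0$, so Eq. (A7) holds strictly. Both sides are continuous in $\mu$. Hence Eq. (11) holds at $\mu=\mu_*$ and nowhere else, and $\mu(\lambda)=\mu_*(\lambda)$.

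At this value, the null vectors of Eq. (A6) are spanned by the solutions of Eq. (13). The corresponding forces form a space $N_\lambda$ of dimension one or two, and its nonzero elements are exactly the maximizers of Eq. (A1). Taking $\lambda=0$ gives the maximum power $F_0^2\mu(0)$.

### 4. Imposing the efficiency

If $\|F\|\le F_0$, $P_{\rm out}\ge\eta P_{\rm in}$ and $0\le\lambda<\eta$, then

$$(1-\lambda/\eta)P_{\rm out}\le P_{\rm out}-\lambda P_{\rm in}\le\mu(\lambda)F_0^2. \tag{A8}$$

This proves the upper bound in Eq. (12). It remains to show that equality holds for some $\lambda$. This is an instance of the hidden convexity of quadratic forms [18], and we give a direct argument.

For nonzero $F\in N_\lambda$ we have $P_{\rm out}-\lambda P_{\rm in}>0$. Then $v\not\equiv0$, so $P_{\rm in}>P_{\rm out}$. It follows that $P_{\rm in}>0$ and that the efficiency lies in $(\lambda,1)$. The lines through the origin of $N_\lambda$ form a compact connected set, so their efficiencies fill a compact interval $J_\lambda\subset(\lambda,1)$, possibly a single point.

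The map $\lambda\mapsto J_\lambda$ has a closed graph. Indeed, as $\lambda_n\to\lambda$, normalized null vectors $(e,o)$ have a subsequence converging to a null vector at $\lambda$. The stroke minimizers depend continuously on their endpoints and on $\alpha_i$, so the efficiencies converge as well.

If $J_0$ contains a value at least $\eta$, the corresponding force gives equality in Eq. (A8) with $\lambda=0$. Otherwise, consider the set of $\lambda\in[0,\eta]$ for which $J_\lambda$ contains a value at most $\eta$, and the set for which it contains a value at least $\eta$. Both sets are closed, and together they cover $[0,\eta]$. The first contains $0$ and the second contains $\eta$, so they intersect.

At a common point the interval $J_\lambda$ contains $\eta$, which forces $\lambda<\eta$. The corresponding force, scaled to $\|F\|=F_0$, gives equality in Eq. (A8). Finally, for any minimizing $\lambda$, an optimal force must give equality in Eq. (A8) and hence lie in $N_\lambda$. This proves Result 1 and the description of the protocol.

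## Appendix B: Derivation of the Front and of Its Threshold

### 1. Upper bound

Let $\varsigma(t)=-1$ in stroke 1 and $\varsigma(t)=+1$ in stroke 2. The Cauchy–Schwarz inequality and Eq. (3) give

$$(P_{\rm in}+P_{\rm out})^2=\left(\overline{\varsigma Fv}\right)^2\le F_0^2\|v\|^2\le\frac{F_0^2}\gamma(P_{\rm in}-P_{\rm out}). \tag{B1}$$

Substituting $P_{\rm in}=P_{\rm out}/\eta$ proves part (i).

### 2. Attainment at a finite period

In a harmonic trap, the last step in Eq. (B1) is an equality. The bound is therefore attained exactly when $\|F\|=F_0$ and $F=a\varsigma v$ for some $a>0$. In that case $P_{\rm in}+P_{\rm out}=a\|v\|^2$ and $P_{\rm in}-P_{\rm out}=\gamma\|v\|^2$, which fixes $a$ as in Eq. (18). Thus the bound is attained if and only if Eq. (19) has a nonzero periodic solution.

Set $m=k=1$. The propagator of Eq. (19) over one cycle is

$$M=e^{\alpha_2\tau_2-\alpha_1\tau_1}\left[c_2+s_2\begin{pmatrix}-\alpha_2&1\\-1&\alpha_2\end{pmatrix}\right]\left[c_1+s_1\begin{pmatrix}\alpha_1&1\\-1&-\alpha_1\end{pmatrix}\right].$$

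The condition $\det(1-M)=0$ is Eq. (20).

Suppose first that $\alpha_2<1$, which is Eq. (16). On the ray $\tau_1=\eta\tau_2$, the right side of Eq. (20) equals one. The left side is $1-\tau^2/2+O(\tau^4)$, which is less than one for small $\tau$. By continuity, it suffices to find a point of the ray where the left side is at least one. There are two cases.

- If $\alpha_1<1$, choose $\Omega_1\tau_1+\Omega_2\tau_2=2\pi$. The left side becomes
$$\cos^2\Omega_1\tau_1+\frac{1+\alpha_1\alpha_2}{\Omega_1\Omega_2}\sin^2\Omega_1\tau_1\ge1.$$

- If $\alpha_1\ge1$, then $s_1\ge\tau_1$. Choose $\Omega_2\tau_2=2\pi n-\pi/2$, so that $c_2=0$ and $s_2=-1/\Omega_2$. The left side is at least $\eta\tau_2/\Omega_2$, which exceeds one for large $n$.

Suppose now that $\alpha_2\ge1$, so that $\alpha_1>1$ as well. Each equation in Eq. (19) then has an invariant line through the origin of the $(x,v)$ plane. A nonzero trajectory cannot cross that line, so its polar angle changes by less than $\pi$ in each stroke. A closed orbit must therefore have winding number zero.

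On the other hand, a periodic solution has $\bar v=0$, so it meets the axis $v=0$. There $\dot v=-x$, so every crossing is transversal and clockwise. The winding number is then nonzero, which is a contradiction. This proves part (ii).

### 3. Approach to the front

We load the oscillator with a growing exponential, the time reverse of a decay. This idea is familiar from the excitation of resonators [19].

Keep $m=k=1$. Let $y(0)=1$ and $\dot y(0)=0$. Let $y$ solve the first equation in Eq. (19) for $t>0$ and the second for $t<0$. Then $y$ and its derivatives decay exponentially in both directions. The force producing this motion in the harmonic trap is $h=\ddot y+\gamma\dot y+y$, which equals $-a\dot y$ for $t>0$ and $a\dot y$ for $t<0$.

The energy balance gives

$$2\alpha_1\int_0^\infty\dot y^2dt=2\alpha_2\int_{-\infty}^0\dot y^2dt=\frac12.$$

The output and input works are therefore $W_{\rm out}=a/(4\alpha_1)$ and $W_{\rm in}=a/(4\alpha_2)$. Also $\int h^2dt=a(W_{\rm in}+W_{\rm out})$. Hence

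$$\frac{W_{\rm out}}{W_{\rm in}}=\eta,\qquad \frac{W_{\rm out}}{\int h^2dt}=\frac{\eta}{a(1+\eta)}=\frac{P_c(\eta)}{F_0^2}. \tag{B2}$$

Multiply $y$ by a smooth cutoff of fixed edge shape that equals one on $|t|\le L-1$ and vanishes near $t=\pm L$. Extend the result periodically, with $\tau_1=\tau_2=L$, and call it $y_L$. Let $h_L$ be the corresponding force. As $L\to\infty$, the two works and the integral of $h_L^2$ over one period converge to the values above, while the integral of $|h_L|$ stays bounded. Apply $F=\mathcal A h_L$, with

$$\mathcal A^2=\frac{2LF_0^2}{\int_{-L}^L h_L^2dt},$$

so that $\|F\|=F_0$.

Now let $|U'(X)-X|\le f_0$. The mean position obeys Eq. (4) with an additional periodic force bounded by $f_0$. If $\chi$ is the exponentially decaying Green function of Eq. (4), then

$$|v-\mathcal A\dot y_L|\le f_0\int_0^\infty|\dot\chi|\,dt,$$

uniformly in $L$. The anharmonic force thus changes each work by $O(\mathcal A)$, whereas the works themselves are of order $\mathcal A^2\propto L$. The efficiency and the power converge to the values given by Eq. (B2). This proves part (iii).

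## Appendix C: Derivation of the Peak-Force Limit

Set $m=k=F_0=1$ and $\varepsilon=(1-\eta)/(1+\eta)$.

### 1. Upper bound

For $u=\ddot x+x=F-\gamma v$, the identity $\overline{Fv}=\gamma\|v\|^2$ gives $\|u\|^2=\|F\|^2-\gamma^2\|v\|^2\le1$.

Write $(x,v)=r(\cos\phi,\sin\phi)$, and define the periodic function $g$ by $g(0)=0$ and $g'=|\sin\phi|-2/\pi$. We have $|g'|\le2/\pi$. Since $g$ vanishes at all multiples of $\pi/2$, it follows that $|g|\le1/2$. The Lipschitz function $H=rg(\phi)$ therefore satisfies $|\nabla H|^2=g^2+g'^2<1$. Along the motion, for almost every $t$,

$$\dot H=-|v|+\frac2\pi r+u\,\partial_vH.$$

Averaging over a period gives $\overline{|v|}\le(2/\pi)\|r\|+1$.

Next, $\|x\|^2=\|v\|^2+\overline{ux}\le\|v\|^2+\|x\|$. This implies $\|x\|\le\|v\|+1$, and hence $\|r\|\le\sqrt2\|v\|+1$. For $\Sigma=P_{\rm in}+P_{\rm out}$ we obtain

$$\Sigma\le\overline{|v|}\le\frac{2\sqrt2}\pi\|v\|+2,\qquad \gamma\|v\|^2=\varepsilon\Sigma. \tag{C1}$$

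If $\Sigma>2$, then $(\Sigma-2)^2\le8\varepsilon\Sigma/(\pi^2\gamma)$, so $\Sigma\le8\varepsilon/(\pi^2\gamma)+4$. The last inequality is trivial if $\Sigma\le2$. Multiplying it by $\eta/(1+\eta)<1/2$ gives Eq. (25).

### 2. Attainment

The protocol of Sec. V is even in $t$. Its first harmonic is

$$\frac4\pi(1-\sin t_0)\cos t=\frac{4\varepsilon}\pi\cos t.$$

The velocity response at frequency one is $1/\gamma$. It vanishes at frequency zero, and at each frequency $n\ge2$ its modulus is at most $(n-1/n)^{-1}\le2/3$. By Parseval's identity,

$$v=\frac{4\varepsilon}{\pi\gamma}\cos t+\delta v,\qquad\|\delta v\|\le\frac23.$$

Inserting this in Eq. (2) gives

$$P_{\rm out}=\frac{4\varepsilon}{\pi^2\gamma}\sin t_0+O(1),\qquad P_{\rm in}=\frac{4\varepsilon}{\pi^2\gamma}(2-\sin t_0)+O(1),$$

where each error is at most $2/3$. With Eq. (26), the leading terms have ratio $\eta$, and the first equals $(8/\pi^2)P_c(\eta)$. This proves Result 3.
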